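\documentclass[runningheads]{llncs}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Uver}{U^{\mathrm{ver}}}
\newcommand{\Udis}{U^{\mathrm{dis}}}
\newcommand{\bs}{\bar{s}}
\newcommand{\bY}{\bar{Y}}

\title{Strategic Disclosure in Principal-Agent Contracts:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Strategic Disclosure: A Short Proof}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit the disclosure model of Deng and Li, in which an agent shows the principal a subset of her feasible actions, with verifiable costs, and the principal offers the contract that is optimal for this subset. Their main result has two parts. With binary outcomes or linear contracts, the agent's optimal utility is the maximum of a concave function of two variables. With any outcomes and contracts, it is at least a $1/e$ fraction of the first-best surplus. We give a short, self-contained proof of both parts that involves no optimization over cost curves. One inequality decides whether a division of the surplus can be induced. Its sufficiency is a first-order condition, its necessity is a comparison of two linear contracts, and the $1/e$ guarantee reduces to $1+\ln x\le x$. The same inequality extends the known revenue guarantee to unrestricted contracts. For binary outcomes or linear contracts, we also improve the welfare guarantee from $1/e$ to the tight value $2/e$.
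\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the hidden-action model of contracting \cite{Holmstrom79,GrossmanHart83}, a principal pays an agent according to a random outcome whose distribution the agent controls at a cost. The optimal contract depends on which actions the principal believes the agent to have. The agent may therefore profit from hiding some of her actions and from making others needlessly expensive.

Deng and Li \cite{DengLi26} study this incentive under the name \textit{strategic disclosure of action space}. When costs are verifiable, the agent may disclose any closed set of actions that she can actually perform, and the principal optimizes against that set. Deng and Li determine the best disclosure by turning the problem into an optimization over monotone convex cost curves, solving it for a fixed contract and reward, and then changing variables. They derive their guarantees from a dual description of the optimum, given by the lower convex hull of the surplus curve in logarithmic coordinates.

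In this paper, we reach the same characterization and the same guarantees from two short lemmas about the players' payoffs.

\subsection{Main Results}

Let $\bs(y)$ be the largest surplus of a feasible action with expected reward $y$, and let $S^*=\max_y\bs(y)$. We reprove the main result of \cite{DengLi26} (Theorems~2--4 and~6 and Lemma~1 there). It states that the agent's optimal utility $\Udis$ is always at least $S^*/e$, and that with binary outcomes or linear contracts
\[
\Udis=\max_{y,R}\ \inf_{0<\lambda\le1}\bigl(\bs(\lambda y)-R\ln(e\lambda)\bigr),
\]
which is a concave maximization admitting an additive FPTAS.

We show directly that the agent can induce reward $y$, revenue $R$ and utility $U$ exactly when
\begin{equation}
U+R\ln(e\lambda)\le\bs(\lambda y)\qquad\text{for all }\lambda\in(0,1].
\label{eq:key}
\end{equation}
Compared with \cite{DengLi26}, work is saved in three places.
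\begin{itemize}
\item \textbf{Sufficiency.} The earlier construction locates a contact point with the true cost curve, joins a flat piece to a logarithmic piece, and checks four constraints. We drop the requirement that cost increase with reward, and let the left side of \eqref{eq:key} be the disclosed surplus on all of $(0,1]$. There is then no contact point and no second piece, and feasibility is \eqref{eq:key} itself (Lemma~\ref{lem:construct}).
\item \textbf{Necessity.} The earlier argument reduces to linear contracts, convexifies the disclosed set, makes it monotone, and describes both players' choices by left derivatives. We leave the disclosed set as it is and compare the agent's utility under two linear contracts (Lemma~\ref{lem:converse}).
\item \textbf{The $1/e$ guarantee.} It is proved twice in \cite{DengLi26}: by the dual description and Jensen's inequality for binary outcomes, and by a separate analysis of a two-piece curve for general outcomes. Here both cases are one substitution into Lemma~\ref{lem:construct} (Theorem~\ref{thm:1/e}).
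\end{itemize}

The proof occupies Sections~\ref{sec:warmup} and~\ref{sec:binary}. Section~\ref{sec:welfare} adds two consequences. The revenue guarantee of \cite[Theorem~5]{DengLi26} follows from a single value of $\lambda$, with the same constant and with no restriction on outcomes or contracts. For binary outcomes or linear contracts, the welfare under optimal disclosure is at least $2S^*/e$, which is tight. This last result is proved in the appendix, and nothing else depends on it.

\subsection{Related Work}

\textbf{Strategic disclosure.}
The model, the two-variable formula, the $1/e$ guarantee and its tight example are due to Deng and Li \cite{DengLi26}, and so is the observation that the objective is an infimum of concave functions. The set we disclose coincides with theirs at rewards of at least $R$. They also treat unverifiable costs and compare payoffs with the canonical model, which we do not revisit. They announce further results on general outcomes. We have not seen these, and they may overlap with our statements on unrestricted contracts.

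\textbf{Technology design.}
The logarithmic cost curve goes back to Garrett, Georgiadis, Smolin and Szentes \cite{GGSS23}. Their agent chooses her costs without a feasibility constraint, makes the principal indifferent over a range of contracts, and obtains $1/e$, as does the principal. Condorelli and Szentes \cite{CondorelliSzentes20} found the analogous unit-elastic solution in bilateral trade.

\textbf{Linear and robust contracts.}
Both of our lemmas adapt known devices. Peng and Tang \cite{PengTang24} bound the revenue of an arbitrary contract by a first-order condition along mixtures with the null outcome, and point to a related observation of Carroll \cite{Carroll15}. Lemma~\ref{lem:construct} uses the same step. Inequality~\eqref{eq:scaling} below is an envelope estimate for linear contracts, of the kind used in \cite{DRT19,PengTang24}. We prove what we need and invoke no result from these papers.

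\section{Model and Preliminaries}
\label{sec:model}

We recall the verifiable-cost model of \cite{DengLi26}, written in terms of surplus.

\subsection{Outcomes and Feasible Actions}

Each outcome $o\in\mathcal O$ has a reward $r(o)\in[0,1]$. An action $a=(q_a,c_a)$ consists of a distribution $q_a$ on $\mathcal O$ and a cost $c_a\ge0$. Its \emph{reward} is $r(a):=\E_{o\sim q_a}[r(o)]$ and its \emph{surplus} is $s(a):=r(a)-c_a$. The agent has a closed set $F_B$ of base actions, including a null action $a_0$ with zero reward and zero cost. The set $F$ of \emph{feasible} actions is obtained by mixing base actions and adding any nonnegative wasteful cost. Define
\[
S^*:=\max_{a\in F}s(a),\qquad \bY:=\max_{a\in F}r(a),\qquad
\bs(y):=\max\{s(a):a\in F,\ r(a)=y\}\quad(0\le y\le\bY),
\]
where $\bY$ is assumed to be attained, as in \cite{DengLi26}. The function $\bs$ is concave, with $\bs(0)=0$ and $\bs(y)\le y$. In particular, all its slopes are at most $1$.

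For definiteness we take $\mathcal O$ finite. Then $F$ is closed,\footnote{By Carath\'eodory's theorem, the terms of a convergent sequence in $F$ are mixtures of a bounded number of base actions, plus waste. Along a subsequence the weights converge, and so do the base actions with positive limiting weight. The other base actions contribute only waste in the limit.} so $\bs$ is upper semicontinuous. Finiteness serves only to ensure that maxima exist. In particular, Section~\ref{sec:warmup} applies to any outcome space for which $S^*$ is attained.

\subsection{Disclosure and Contracting}

The agent first chooses a \emph{disclosure}, that is, a nonempty closed set $A\subseteq F$. The principal then offers a contract $w:\mathcal O\to[0,\infty)$. An action $a$ gives the principal the \emph{revenue} $\pi_w(a):=\E_{o\sim q_a}[r(o)-w(o)]$, and gives the agent the \emph{utility} $s(a)-\pi_w(a)$. A \emph{best response} to $w$ maximizes this utility over $A$.

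Among all pairs $(w,a)$ in which $a$ is a best response to $w$, those of maximum revenue are the \emph{optimal pairs} of $A$. Each player breaks ties in favor of the other, so the pair that is played is an optimal pair of maximum utility. We denote this utility by $\Uver(A)$ and put $\Udis:=\sup_A\Uver(A)$. An optimal pair with reward $y$ and revenue $R$ satisfies $0\le R\le y$, because the zero contract is available and payments are nonnegative.

The \emph{linear contract with share $\beta\le1$} is $w=(1-\beta)r$. Here $\beta$ is the principal's share, so that $\pi_w(a)=\beta r(a)$. Every statement below holds both when the principal may use all contracts and when he may use only linear ones.

\section{Warm-Up: The $1/e$ Guarantee}
\label{sec:warmup}

In this section, the outcome space is arbitrary. The agent takes one action, dilutes it with the null action, and wastes enough effort to make the surplus logarithmic in the remaining weight.

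\begin{lemma}
\label{lem:construct}
Let $a\in F$ have reward $y$, and let $0<R\le y$ and $U\in\mathbb R$. For $\lambda\in(0,1]$, let $b_\lambda$ have distribution $\lambda q_a+(1-\lambda)q_{a_0}$ and the cost that makes
\[
s(b_\lambda)=U+R\ln(e\lambda).
\]
If every $b_\lambda$ is feasible, then $A=\{b_\lambda:0<\lambda\le1\}$ is a disclosure under which $b_1$ is played, with revenue $R$ and utility $U$. This outcome is obtained by a linear contract.
\end{lemma}

\begin{proof}
The set $A$ is closed, since $b_\lambda$ is continuous in $\lambda$ and its cost tends to infinity as $\lambda\to0$.

For any contract $w$, the revenue is affine in $\lambda$, say $\pi_w(b_\lambda)=p\lambda-m$, where $m\ge0$ is the expected payment under $a_0$. So the agent maximizes $R\ln\lambda-p\lambda$ over $(0,1]$. At the maximizer the derivative $R/\lambda-p$ is nonnegative, and hence the revenue is at most $p\lambda\le R$.

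The linear contract with share $R/y$ has $p=R$ and $m=0$. Its best response is $b_1$, which gives revenue $R$ and utility $U$. This pair is therefore optimal, and it wins the tie-breaking because $b_1$ has the largest surplus in $A$.
\qed
\end{proof}

\begin{theorem}[\cite{DengLi26}]
\label{thm:1/e}
For every outcome space, $\Udis\ge S^*/e$.
\end{theorem}

\begin{proof}
If $S^*=0$, disclose $\{a_0\}$. Otherwise apply Lemma~\ref{lem:construct} to an action $a$ of surplus $S^*$, with $U=R=S^*/e\le r(a)$. Since $1+\ln x\le x$,
\[
s(b_\lambda)=\frac{S^*}{e}\bigl(1+\ln(e\lambda)\bigr)\le\lambda S^*=s\bigl(\lambda a+(1-\lambda)a_0\bigr).
\]
Thus $b_\lambda$ is the mixture $\lambda a+(1-\lambda)a_0$ with some added waste, so it is feasible.
\qed
\end{proof}

As revenue is nonnegative, the welfare under an optimal disclosure is also at least $S^*/e$.

\section{Optimal Disclosure with Binary Outcomes}
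\label{sec:binary}

In this section, we show that with binary outcomes or linear contracts, no disclosure does better than those of Lemma~\ref{lem:construct}.

\subsection{Comparing Two Linear Contracts}

The necessary condition holds for every outcome space. The idea is that the agent gives up the same amount whether a factor $\lambda$ is applied to the principal's share or to the reward.

\begin{lemma}
\label{lem:converse}
If an optimal pair of a disclosure $A$ has reward $y$, revenue $R$ and utility $U$, then \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
Let $u(\beta):=\max_{b\in A}\bigl(s(b)-\beta r(b)\bigr)$ be the agent's utility under share $\beta\le1$. For $\theta\in(0,1]$, a best response $b$ to share $\theta\beta$ has revenue $\theta\beta r(b)\le R$. By keeping $b$ under share $\beta$, the agent loses $(1/\theta-1)$ times this revenue. Hence $u(\theta\beta)\le u(\beta)+(1/\theta-1)R$. Applying this $n$ times with $\theta=\lambda^{1/n}$, and using $n(\lambda^{-1/n}-1)\to-\ln\lambda$, we get
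\begin{equation}
u(\lambda\beta)\le u(\beta)-R\ln\lambda.
\label{eq:scaling}
\end{equation}

The action of the optimal pair has surplus $U+R\le\bs(y)$, which settles \eqref{eq:key} if $\lambda=1$ or $y=0$. Otherwise $0<\lambda y<\bY$, so $\bs$ has a supporting line at $\lambda y$, of some slope $\beta\le1$. Then
\[
U+R-\lambda\beta y\ \le\ u(\lambda\beta)\ \le\ u(\beta)-R\ln\lambda\ \le\ \bs(\lambda y)-\beta\lambda y-R\ln\lambda .
\]
The first inequality holds because the action of the optimal pair belongs to $A$, and the last because every feasible action lies on or below the supporting line. Cancelling $\lambda\beta y$ gives \eqref{eq:key}.
\qed
\end{proof}

\subsection{The Two-Variable Program}

Suppose now that there are two outcomes, with rewards $0$ and $1$. An action is then determined by its reward $y$ and its surplus, and for $y\le\bY$ it is feasible exactly when its surplus is at most $\bs(y)$. This setting also covers linear contracts on any outcome space: payoffs then depend only on reward and cost, so each action can be replaced by the binary action with the same reward and cost.

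For $y\in[0,\bY]$ and $R\ge0$, define
\[
\Phi(y,R):=\inf_{0<\lambda\le1}\bigl(\bs(\lambda y)-R\ln(e\lambda)\bigr),
\]
so that \eqref{eq:key} reads $U\le\Phi(y,R)$.

\begin{theorem}[\cite{DengLi26}]
\label{thm:program}
Assume binary outcomes or linear contracts.
\begin{enumerate}
\item For $0\le R\le y\le\bY$, some disclosure has an optimal pair with reward $y$, revenue $R$ and utility $U$ if and only if $U\le\Phi(y,R)$. The contract in this pair can be taken linear.
\item The function $\Phi$ is jointly concave, an optimal disclosure exists, and
\[
\Udis=\max_{y,R\in[0,\bY]}\Phi(y,R).
\]
\item With oracle access to $\bs$, this program can be solved to additive error $\epsilon$ in time polynomial in $1/\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity is Lemma~\ref{lem:converse}. For $R>0$, sufficiency is Lemma~\ref{lem:construct}, because \eqref{eq:key} says that every $b_\lambda$ is feasible. For $R=0$, \eqref{eq:key} gives $U\le\bs(y)$ and $U\le0$, so the agent can disclose the actions of surplus $U$ with rewards $y$ and $0$. She responds to any contract with the one of smaller revenue, and this revenue is at most $0$. So $w=r$ forms an optimal pair with either action.

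(2) As an infimum of concave upper semicontinuous functions, $\Phi$ is concave and attains its maximum on $[0,\bY]^2$. If $R>y$, then $\lambda=1$ gives $\Phi(y,R)\le y-R<0=\Phi(0,0)$. So every maximizer has $R\le y$, and part~(1) applies.

(3) Recall that the slopes of $\bs$ are at most $1$ and that $\ln(e\lambda)\le1$. Thus $\bs(\lambda y)-R\ln(e\lambda)$ falls by at most $\delta$ if $y$ is lowered by $\delta$ or $R$ is raised by $\delta$, and it rises by at most $\delta$ if $\lambda$ is raised by $\delta$. Restrict $y$ and $R$ to multiples of $\bY/n$, and $\lambda$ to positive multiples of $1/n$. Exhaustive search then takes $O(n^3)$ steps and returns a point where $\Phi$ is within $3/n$ of its maximum.
\qed
\end{proof}

This completes the proof of the main result.

\begin{remark}
Part~(1) contains the minimum-cost formula of \cite[Theorem~2]{DengLi26}. Write $\underline c(z):=z-\bs(z)$. If the agent is to be paid a fraction $\alpha$ of the reward $y$, then $R=(1-\alpha)y$, and the least possible cost of the induced action is attained and equals
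\[
\alpha y-\Phi(y,R)=\sup_{0<\lambda\le1}\bigl(\underline c(\lambda y)+(1-\lambda)y+R\ln\lambda\bigr).
\]
Our cost curve $z\mapsto z-U-R\ln(ez/y)$ is convex and is smallest at $z=R$. The monotone curve of \cite{DengLi26} is recovered by using this smallest value on all of $[0,R]$, which is feasible because $\underline c$ is nondecreasing.
\end{remark}

\begin{example}[\cite{DengLi26}]
\label{ex:linear}
Let $\bs(y)=S^*y$ on $[0,1]$, with $0<S^*<1$. Taking $\lambda=1/e$ gives $\Phi(y,R)\le S^*y/e$. So Theorem~\ref{thm:1/e} is tight, and every maximizer of $\Phi$ has $y=1$. At a maximizer, $S^*\lambda-R\ln(e\lambda)$ is smallest at $\lambda=1/e$, which forces $R=S^*/e$. The welfare is therefore $2S^*/e$.
\end{example}

\section{Revenue and Welfare Implications}
\label{sec:welfare}

In this section, we draw two further conclusions from \eqref{eq:key}. The first was proved in \cite[Theorem~5]{DengLi26} for binary outcomes or linear contracts. Since Theorem~\ref{thm:1/e} and Lemma~\ref{lem:converse} do not need that assumption, we can remove it.

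\begin{theorem}
\label{thm:revenue}
Let the outcome space be arbitrary, and let $L\ge1$. Suppose that every base action other than $a_0$ has reward at least $\bY/L>0$. Then the revenue $R$ and the utility $U$ under any optimal disclosure satisfy
\[
R\ \ge\ \frac{1-1/e}{1+\ln L}\,U\ \ge\ \frac{1/e-1/e^2}{1+\ln L}\,S^*.
\]
\end{theorem}

\begin{proof}
Every base action satisfies $s(a)\le LS^*r(a)/\bY$, and this is preserved by mixing and by waste. Hence $\bs(\lambda y)\le\lambda LS^*$. By Lemma~\ref{lem:converse} with $\lambda=1/(e^2L)$,
\[
U-R(1+\ln L)\le S^*/e^2 .
\]
Both inequalities now follow from $S^*\le eU$, which is Theorem~\ref{thm:1/e}.
\qed
\end{proof}

The second conclusion doubles the welfare guarantee of \cite{DengLi26}. By Example~\ref{ex:linear}, the constant cannot be improved.

\begin{theorem}
\label{thm:welfare}
With binary outcomes or linear contracts, the revenue $R$ and the utility $U$ under any optimal disclosure satisfy $U+R\ge 2S^*/e$.
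\end{theorem}

The proof, given in the appendix, shows that if the welfare were lower, the agent would gain by moving the induced reward slightly toward that of a surplus-maximizing action and conceding slightly more revenue.

\section{Conclusion}

Optimal disclosure under verifiable costs is governed by inequality~\eqref{eq:key}. The two-variable program restates it, and the utility and revenue guarantees follow by substituting particular values. Its necessity does not depend on the outcome space, so $S^*/e\le\Udis\le\max\Phi$ holds in general. In particular, restricting the principal to linear contracts never lowers the agent's optimal utility. We have not determined the exact value of $\Udis$ for general outcomes and unrestricted contracts.

\appendix

\section{Missing Proof}
\subsection{Proof of Theorem~\ref{thm:welfare}}

\begin{proof}
It suffices to show that $D:=S^*-U-(e-1)R\le0$, because Theorem~\ref{thm:1/e} then gives
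\[
(e-1)(U+R)\ \ge\ S^*+(e-2)U\ \ge\ (e-1)\frac{2S^*}{e}.
\]
Let $y$ be the induced reward. By Theorem~\ref{thm:program}, $U=\Phi(y,R)=\max\Phi$. Suppose that $D>0$. Then $S^*>0$, so $U>0$, and $R>0$ because $\Phi(y,0)\le0$.

Choose $y^+$ with $\bs(y^+)=S^*$. For small $\epsilon>0$ and for $\lambda\in(0,1]$, put
\[
y':=(1-\epsilon)y+\epsilon y^+,\qquad
R':=R+\epsilon\Bigl(1-\frac1e\Bigr)R,\qquad
\mu:=\frac{(1-\epsilon)\lambda}{1-\epsilon\lambda}\in(0,1].
\]
Since $\lambda y'=\epsilon\lambda y^++(1-\epsilon\lambda)\mu y$, the concavity of $\bs$ and \eqref{eq:key} give
\[
\bs(\lambda y')\ge\epsilon\lambda S^*+(1-\epsilon\lambda)\bigl(U+R\ln(e\mu)\bigr).
\]
We have $\ln(e\mu)=\ln(e\lambda)-\epsilon(1-\lambda)+O(\epsilon^2)$ uniformly in $\lambda$. Substituting this and $S^*=D+U+(e-1)R$, we obtain, again uniformly in $\lambda$,
\[
\bs(\lambda y')-R'\ln(e\lambda)\ \ge\ U+\epsilon\bigl(\lambda D+R\,\psi(e\lambda)\bigr)-O(\epsilon^2),
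\qquad
\psi(x):=x-1-\frac{x+e-1}{e}\ln x .
\]

The function $\psi$ is nonnegative on $(0,e]$. Indeed, $\frac{e(x-1)}{x+e-1}-\ln x$ vanishes at $x=1$, its derivative has the sign of $(x-1)\bigl((e-1)^2-x\bigr)$, and $(e-1)^2>e$. Moreover, $\psi(x)\to\infty$ as $x\to0$. Hence the continuous function $\lambda D+R\,\psi(e\lambda)$ has a positive infimum on $(0,1]$, and $\Phi(y',R')>U>0$ for small $\epsilon$. Since $\Phi(y',R')\le y'-R'$, we also have $R'\le y'\le\bY$. This contradicts $U=\max\Phi$.
\qed
\end{proof}

\end{document}
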